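\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the restriction theorem\\ for framed instanton bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\MR}{\mathcal M_{\mathcal I}^{\RR}}
\newcommand{\End}{\mathcal E\!\mathit{nd}\,}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $S$ be a surface of degree one in a compact twistor space $P$,
containing a twistor fibre $F$. Matuschke proved that Buchdahl's bijection
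between framed $U(r)$-instanton bundles on $P$ and framed vector bundles on
$S$ is a real-analytic isomorphism of moduli spaces. We give a short proof
by constructing the inverse. The universal bundle on $S$ is glued along $F$
to its conjugate, and the result is extended to $P$ by the implicit function
theorem. The vanishing theorem which makes this possible follows from the
maximum principle.
\end{abstract}

\section*{Introduction}

Let $M$ be a compact connected self-dual four-manifold and $\pi:P\to M$ its
twistor space \cite{AHS}. A point of $P$ over $x$ is an orthogonal complex
structure on $T_xM$ with anti-self-dual fundamental form, and at this point
$d\pi$ is complex linear for that structure. Changing the sign of the
structure is an antiholomorphic involution $\tau$ of $P$.

Suppose that a surface $S\subset P$ has degree one on the fibres of $\pi$
and contains a fibre $F=\pi^{-1}(x_0)$, as happens for the spaces of LeBrun
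\cite{lebrun}. Put
\[ \bar S=\tau(S),\qquad D=S+\bar S . \]
The geometry is described in \cite[Prop.~2.1]{kurke}. The surface $S$ is
smooth and projective and contains no other fibre. It meets $\bar S$
transversally, exactly along $F$. The curve $F$ is the pullback of a line
under a birational morphism $S\to\PP^2$, and $K_P=\cO_P(-2D)$.

By an {\it instanton bundle} we mean a holomorphic vector bundle on $P$
whose restriction to each fibre of $\pi$ is trivial. The Ward
correspondence (\cite{AW}, \cite{AHS}, \cite{buchdahl1}) says that
\[ (E,\nabla)\longmapsto\bigl(\pi^*E,(\pi^*\nabla)^{0,1}\bigr) \]
is an equivalence from complex vector bundles on $M$ with self-dual
connection, and parallel homomorphisms, to instanton bundles. The
{\it $U(r)$-instanton bundles} are those of rank $r$ for which $\nabla$
preserves a Hermitian metric. A unitary frame of $E_{x_0}$ then gives a
{\it framing}, that is, a trivialisation along $F$.

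The study of framed instantons through their restriction to $S$ goes back to
Donaldson \cite{donaldson}, who treated $M=S^4$. Buchdahl \cite{buchdahl2}
showed that restriction is bijective on isomorphism classes in general.
Moduli spaces of framed bundles on $S$ were constructed by Lehn \cite{lehn}
and L\"ubke \cite{lubke}; see also \cite{HL}, \cite{FL}, \cite{BM}.
Matuschke \cite{mat} proved that restriction is an open real-analytic
embedding of moduli functors, so that Buchdahl's bijection is an
isomorphism. This allows the topology of instanton moduli spaces to be
studied on $S$, as in \cite{santos}.

The proof in \cite{mat} compares tangent spaces. It rests on a deformation
theory for framings of arbitrary codimension, on Schlessinger's criterion,
on the $T^1$-lifting theorem of Kawamata and Ran, and on Hitchin's vanishing
theorem \cite{hitchin}. We prove the same result
(Theorem~\ref{main} and Corollary~\ref{iso}) without appeal to any of these.
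We keep one idea of \cite{mat}, which is to restrict to $S\cup\bar S$ and to
extend isomorphisms from there to $P$. Our point is that whole families
extend as well. This produces the universal instanton bundle directly, and
no tangent map has to be computed.

Besides textbook results, we quote the facts on $S$ listed above, the Ward
correspondence and the existence of the moduli space on $S$. As in
\cite{mat}, Buchdahl's theorem enters only in the final corollary, to show
that the open embedding is onto.

Section~1 contains two general statements on extension from a divisor. In
Section~2 we verify their hypotheses for $U(r)$-instanton bundles and deduce
the theorem.

\section{Extension of vector bundles from a divisor}

\subsection{Families and framings}\label{fam}

In this section $X$ is a compact complex manifold, and $D=D_1+D_2$ consists
of two smooth hypersurfaces which meet transversally along $Y$.

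Let $T$ be a complex space, not necessarily reduced. A {\it family} on $X$
over $T$ is a holomorphic vector bundle $V$ on $T\times X$. Its members are
written $V_t$, and $V|_D$ stands for its restriction to $T\times D$.
Families on $D$ and on $D_i$ are defined in the same way. For the projection
$p:T\times X\to T$, Grauert's base change theorem \cite[Ch.~III]{BS} gives
\begin{equation}\label{bc}
H^q(X,V_t)=0\quad\Longrightarrow\quad R^qp_*V=0\ \text{ near } t .
\end{equation}

A {\it framing} is a trivialisation along $T\times Y$, and isomorphisms of
framed families have to preserve it. A holomorphic function on $T\times D$
is a pair of holomorphic functions on $T\times D_1$ and $T\times D_2$ which
agree on $T\times Y$. Using local frames which induce the framings, we see
that {\it a framed family on $D$ is the same as a pair of framed families of
equal rank on $D_1$ and $D_2$}. The same holds for isomorphisms.

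We also allow $T$ to be a real-analytic space, again possibly non-reduced.
Locally $T$ is defined by equations in $\RR^m$, and these define a
complexification $T_\CC$ in an open subset of $\CC^m$. A family over $T$ is
a locally free module of finite rank over the restriction of
$\cO_{T_\CC\times X}$ to $T\times X$. Thus its transition matrices are
real-analytic in $t$ and holomorphic on $X$. Since $X$ is compact, families
and their morphisms extend to $T_\CC$ near any given $t\in T$. Hence the
statements of this section hold for real-analytic parameters too.

\subsection{Extension of isomorphisms}

\begin{lemma}\label{unique}
Let $V,V'$ be families on $X$ over $T$, let $0\in T$, and assume that
\[ H^q\bigl(X,\End(V_0\oplus V'_0)(-D)\bigr)=0\qquad(q=0,1). \]
Then near $0$ every isomorphism $V|_D\to V'|_D$ extends to a unique
isomorphism $V\to V'$.
\end{lemma}

\begin{pf}
Put $\mathcal H=\End(V\oplus V')$. By (\ref{bc}), the sheaves
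$p_*\mathcal H(-D)$ and $R^1p_*\mathcal H(-D)$ vanish near $0$, so
$p_*\mathcal H\to p_*(\mathcal H|_D)$ is bijective there. The given
isomorphism and its inverse therefore extend uniquely. Both composites of
the extensions restrict to the identity, and so are the identity.
\end{pf}

\subsection{Extension of families}

\begin{proposition}\label{extend}
Let $V_0$ be a vector bundle on $X$ with $H^2(X,\End V_0(-D))=0$. Let $G$ be
a family on $D$ over a ball $B\subset\CC^m$ around $0$, with $G_0=V_0|_D$.
After shrinking $B$, there is a family $V$ on $X$ over $B$ with central
member $V_0$ and with $V|_D\cong G$, by an isomorphism which is the identity
at $t=0$.
\end{proposition}

\begin{pf}
We work with $(0,q)$-forms in the directions of $X$, with values in
$\End V_0$, which are smooth in $(t,x)$ and holomorphic in $t\in B$. Let
$\db$ be the Dolbeault operator on $X$, and put $\Theta(a)=\db a+a\wedge a$.
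Write $\eta\equiv0$ if locally $\eta=s\eta'$, where $s$ is a holomorphic
equation of $D$ and $\eta'$ is smooth. These forms make up a two-sided ideal
which is stable under $\db$.

\smallskip
{\it Step 1: a holomorphic structure modulo $D$.}
After shrinking $B$, we can cover $X$ by finitely many coordinate balls
$U_i$ and choose isomorphisms $\phi_i:G\to V_0|_D$ over
$B\times(U_i\cap D)$ which are the identity at $t=0$. Since
$B\times(U_i\cap U_j)$ is Stein, $\phi_j\phi_i^{-1}$ extends to a
holomorphic section $g_{ji}$ of $\End V_0$ over it. Subtracting
$g_{ji}|_{t=0}-1$, we arrange that $g_{ji}=1$ at $t=0$. With a partition of
unity $(\rho_i)$ subordinate to $(U_i)$, put
\[ g_i=\sum_j\rho_jg_{ji},\qquad a_i=-(\db g_i)g_i^{-1},\qquad
   a=\sum_i\rho_ia_i . \]
Here $g_i=1$ at $t=0$, so $g_i$ is invertible once we shrink the $U_i$
slightly and then shrink $B$. The holomorphic sections
$g_{ji}g_{ik}-g_{jk}$ vanish on $D$. Hence $g_k\equiv g_ig_{ik}$, and
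\[ (a_i-a_k)g_k=\db g_k+a_ig_k\equiv(\db g_i+a_ig_i)g_{ik}=0 . \]
It follows that $a\equiv a_i$ on $U_i$. As $\Theta(a_i)=0$, we get
$\Theta(a)\equiv0$. Moreover $a(0)=0$.

\smallskip
{\it Step 2: a correction divisible by the equation of $D$.}
The forms $\eta\equiv0$ are the forms with values in the bundle
$\End V_0(-D)$. Let $A^q_l$ be the Sobolev space of order $l$ of
$(0,q)$-forms on $X$ with values in this bundle. Hodge theory provides
bounded operators $h:A^q_l\to A^{q-1}_{l+1}$, namely $\db^*$ composed with
the Green operator. By hypothesis, $\db h+h\db=1$ on $(0,2)$-forms. For
$l>\dim_\CC X$ the formula
\[ Q(t,b)=\Theta(a(t))+a(t)\wedge b+b\wedge a(t)+b\wedge b \]
defines a holomorphic map $B\times A^1_l\to A^2_l$ with $Q(0,b)=b\wedge b$.
By the implicit function theorem, the equation
\begin{equation}\label{fix}
b=-hQ(t,b)
\end{equation}
has a holomorphic solution $b(t)$ for small $t$, with $b(0)=0$. Since $h$
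gains a derivative, (\ref{fix}) shows inductively that $b$ is holomorphic,
on the same ball, with values in every $A^1_l$. So $b$ is smooth in $(t,x)$.

Put $c=a+b$ and $\Theta=\Theta(c)=\db b+Q$. By (\ref{fix}) and the Bianchi
identity,
\[ \Theta=Q-\db hQ=h\db Q=h\db\Theta=h(\Theta\wedge c-c\wedge\Theta). \]
Thus $\|\Theta\|\le C\sup_X|c(t)|\cdot\|\Theta\|$ in $A^2_0$, with $C$
independent of $t$. As $c(0)=0$, we conclude that $\Theta=0$ for small $t$.

\smallskip
{\it Step 3: the family.}
On the pullback of $V_0$ to $B\times X$, the operator $\db_B+\db+c$ now has
square zero. By the Koszul--Malgrange theorem \cite{KM} it defines a
holomorphic bundle $V$, whose central member is $V_0$. The map
$\phi=\sum_j\rho_j\phi_j:G\to V|_D$ equals $g_i\phi_i$ over $U_i$, so it is
invertible. Since $(\db_B+\db+c)g_i=(c-a_i)g_i\equiv0$, it is holomorphic on
$B\times D_1$ and on $B\times D_2$, and hence on $B\times D$.
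\end{pf}

\noindent{\it Remark.}
Step~2 is Kuranishi's method \cite{kuranishi}, applied inside the ideal of
$D$.

\section{Instanton bundles and their restrictions}

We return to the notation of the introduction and apply Section~1 to $X=P$,
$D=S+\bar S$ and $Y=F$. The rank $r$ of the framed bundles is fixed.

\subsection{Framed bundles on $S$}

Let $\cM(S,F)$ be the functor of isomorphism classes of framed families on
$S$. The curve $F$ is smooth, big and nef, so the following existence
theorem applies (\cite[Satz~3.4.1]{lehn}, \cite[\S3]{BM}; for analytic
parameter spaces see \cite{lubke}, \cite{FL}). {\it On complex spaces,
$\cM(S,F)$ is represented by a complex space $N$. The open and closed part
of $N$ with given Chern classes is the analytic space of a separated
algebraic space of finite type over $\CC$.}

The next lemma is known (cf.\ \cite{lehn}, \cite{lubke}, \cite{mat}); we
include the usual argument. It holds equally for $\bar S$.

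\begin{lemma}\label{surface}
Framed families on $S$ have no automorphisms other than the identity, and
$N$ is smooth.
\end{lemma}

\begin{pf}
Let $W$ be a framed bundle on $S$. The members of $|F|$ close to $F$ are
smooth rational curves on which $W$ is trivial, and they cover a nonempty
open subset of $S$. On them $\cO_S(-F)$ has degree $-1$ and $K_S(F)$ has
degree $-2$. So neither $\End W(-F)$ nor $\End W\otimes K_S(F)$ has a
nonzero section. With Serre duality,
\[ H^0(S,\End W(-F))=H^2(S,\End W(-F))=0 . \]
If $f$ is an automorphism of a framed family, then $f-1$ vanishes along $F$,
and so $f=1$ by (\ref{bc}).

Now let $\Lambda$ be a local Artin $\CC$-algebra and $I\subset\mathfrak m_\Lambda$
an ideal with $\mathfrak m_\Lambda I=0$. On a fine Stein cover, a framed
family over $\Lambda/I$ with closed member $W$ has transition matrices equal
to $1$ along $F$. Lift them to matrices over $\Lambda$ with the same
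property. The defect in the cocycle condition is a $2$-cocycle with values
in $\End W(-F)\otimes I$. It is a coboundary, so the lifts can be corrected
to define a framed family over $\Lambda$. By the infinitesimal lifting
criterion, $N$ is smooth.
\end{pf}

On real-analytic spaces, $\cM(S,F)$ is represented by the real-analytic
manifold underlying $N$. Indeed, a real-analytic map germ $(T,t)\to N$ is
the same as a holomorphic map germ $(T_\CC,t)\to N$, since in a chart both
are given by a tuple of elements of $\cO_{T_\CC,t}$. This proves the claim
locally on $T$, and the local isomorphisms of families glue because there
are no automorphisms.

\subsection{Vanishing by the maximum principle}

\begin{proposition}\label{vanish}
Let $V$ be the Ward transform of a Hermitian bundle $E$, of any rank, with a
unitary self-dual connection. Then $H^q(P,V(-D))=0$ for all $q$.
\end{proposition}

\begin{pf}
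On every twistor fibre $V(-D)$ is a sum of copies of $\cO(-2)$, so $H^0=0$.
As $K_P=\cO_P(-2D)$, the space $H^q(P,V(-D))$ is dual to
$H^{3-q}(P,V^\vee(-D))$, and $V^\vee$ also satisfies the hypothesis. It
remains to treat $q=1$.

Let $(\xi_{ij})$ be a cocycle with values in $V(-D)\subset V$. It defines an
extension
\[ 0\to V\to V'\to\cO_P\to0 \]
with local lifts $e_i$ of $1$ such that $e_j-e_i=\xi_{ij}$. Along $D$ the
$e_i$ agree and give a section $e$ of $V'|_D$. Since $H^1(\PP^1,\cO)=0$, the
bundle $V'$ is an instanton bundle. So the extension comes from a sequence
$0\to E\to E'\to\CC\to0$ of bundles with self-dual connections and parallel
maps. The connection $\nabla$ on $E'$ need not be unitary.

Each fibre other than $F$ meets $S$ transversally in one point. Hence $\pi$
identifies $S\setminus F$ with $M_0=M\setminus\{x_0\}$, and so gives $M_0$ a
complex structure for which the metric is Hermitian. The surface $\bar S$
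gives the conjugate structure. On $F$ the section $e$ is a holomorphic map
to the vector space $E'_{x_0}$, hence constant. Therefore $e|_S$ and
$e|_{\bar S}$ descend to continuous sections $u$ and $v$ of $E'$ over $M$,
smooth on $M_0$, with $u(x_0)=v(x_0)$. Both lift $1$, so $w=u-v$ is a
section of $E$.

In local holomorphic coordinates on $M_0$, the holomorphy of $e$ means
\begin{equation}\label{cr}
\nabla_{\bar k}u=0,\qquad\nabla_jv=0\qquad(j,k=1,2).
\end{equation}
Let $(\gamma^{j\bar k})$ be the inverse metric. The curvature of $E'$ is
self-dual and thus orthogonal to the fundamental form. This says that
\[ \Delta:=\sum\gamma^{j\bar k}\nabla_j\nabla_{\bar k}
          =\sum\gamma^{j\bar k}\nabla_{\bar k}\nabla_j . \]
By (\ref{cr}), the first expression annihilates $u$ and the second
annihilates $v$. So $\Delta w=0$. Since the connection on $E$ is unitary,
\[ \sum\gamma^{j\bar k}\partial_j\partial_{\bar k}|w|^2
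   =\sum\gamma^{j\bar k}\bigl(\langle\nabla_jw,\nabla_kw\rangle
     +\langle\nabla_{\bar k}w,\nabla_{\bar j}w\rangle\bigr)\ge0
   \quad\text{on }M_0 . \]
Suppose that $w\ne0$. The set on which $|w|^2$ attains its maximum is closed
in $M$, is nonempty, and does not contain $x_0$. By Hopf's strong maximum
principle it is also open. This is impossible, as $M$ is connected.

Thus $u=v$, and by (\ref{cr}) this section is parallel on $M_0$. Its
pullback $\pi^*u$ is continuous on $P$ and holomorphic off $F$, hence
holomorphic. It lifts $1$ and restricts to $e$ on $D$. So the $e_i-\pi^*u$
are sections of $V(-D)$, and their coboundary is $(\xi_{ij})$.
\end{pf}

\noindent{\it Remark.}
The statement is a case of Hitchin's vanishing theorem \cite{hitchin}, whose
proof uses the Penrose transform and positivity of the scalar curvature.
The divisor $S+\bar S$ makes both unnecessary. Encoding a linear field in an
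extension of bundles goes back to Atiyah and Ward \cite{AW}. The use of the
maximum principle is a linear analogue of the uniqueness proof for Hermitian
Yang--Mills metrics in \cite{donaldson2}.

\subsection{The moduli of framed $U(r)$-instanton bundles}

For a family $V$ over a real-analytic space $T$, put
$\sigma V=(\mathrm{id}_T\times\tau)^*\bar V^\vee$. In local frames $\sigma$
replaces a transition matrix $g(t,z)$ by $(g(\bar t,\tau z)^*)^{-1}$, where
$*$ denotes the conjugate transpose. It acts on isomorphisms and on framings
by the same rule. It interchanges framed families on $S$ and on $\bar S$,
and $\sigma^2$ is the identity.

Following \cite{mat}, a {\it family of framed $U(r)$-instanton bundles} is a
framed family $V$ of instanton bundles such that $V\cong\sigma V$ as framed
families. We take real-analytic parameter spaces because $\sigma$ conjugates
the parameter. Let $\MR(P,F)$ be the functor of isomorphism classes of these
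families.

If $T$ is a point, a framed isomorphism $V\cong\sigma V$ amounts to a
parallel sesquilinear form on $E$ for which the frame at $x_0$ is
orthonormal. By parallel transport, such a form is a Hermitian metric. So we
recover the notion of the introduction. In particular,
Proposition~\ref{vanish} applies to $\End V$ and to $\End(V\oplus V')$ for
any two such bundles $V,V'$.

\begin{lemma}\label{faithful}
Let $V,V'$ be families of framed $U(r)$-instanton bundles over $T$. If
$V|_S\cong V'|_S$ as framed families, then there is exactly one framed
isomorphism $V\to V'$.
\end{lemma}

\begin{pf}
Applying $\sigma$ gives a framed isomorphism $V|_{\bar S}\cong V'|_{\bar S}$.
Together with the given one it defines a framed isomorphism
$V|_D\cong V'|_D$, and by Lemma~\ref{surface} there is no other. By
Proposition~\ref{vanish} and Lemma~\ref{unique}, it extends uniquely to $P$
near each point of $T$, and hence over all of $T$.
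\end{pf}

\begin{theorem}\label{main}
Restriction $\MR(P,F)\to\cM(S,F)$ is an open real-analytic embedding. That
is, the restrictions of framed $U(r)$-instanton bundles form an open subset
$N'\subset N$, and for every real-analytic space $T$, restriction is a
bijection from $\MR(P,F)(T)$ to the set of real-analytic morphisms
$T\to N'$.
\end{theorem}

\begin{pf}
Regard $N$ as a real-analytic manifold, and let $\mathcal W$ be the
universal framed family on $S$. The families $\mathcal W$ on $S$ and
$\sigma\mathcal W$ on $\bar S$ glue to a framed family $G$ on $D$, and
$G\cong\sigma G$ by construction.

Let $V_0$ be a framed $U(r)$-instanton bundle, and let $0\in N'$ be the
class of $V_0|_S$. Then $G_0\cong V_0|_D$, because $V_0\cong\sigma V_0$. By
Proposition~\ref{vanish} we may apply Proposition~\ref{extend} over the
complexification of a coordinate ball of $N$. We obtain a family $V$ on $P$
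over a neighbourhood $B$ of $0$ in $N$, with central member $V_0$ and with
$V|_D\cong G$. We give it the framing of $G$.

After shrinking $B$, this is a family of framed $U(r)$-instanton bundles.
First, the framed isomorphism
\[ V|_D\cong G\cong\sigma G\cong(\sigma V)|_D \]
extends to $V\cong\sigma V$ by Lemma~\ref{unique} and
Proposition~\ref{vanish}, since both central members are isomorphic to
$V_0$. Secondly, triviality of a bundle on $\PP^1$ is an open condition in
families. So the pairs $(t,x)$ for which $V_t$ is trivial on $\pi^{-1}(x)$
form an open subset of $B\times M$. It contains $\{0\}\times M$, and as $M$
is compact it contains $B\times M$ for small $B$.

Hence $B\subset N'$, and $N'$ is open. By Lemma~\ref{faithful}, the local
families $V$ and their isomorphisms with $\sigma V$ glue. They give a family
$\mathcal V$ of framed $U(r)$-instanton bundles over $N'$ with
$\mathcal V|_S\cong\mathcal W$. Every morphism $f:T\to N'$ is then obtained
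by restriction from the family $f^*\mathcal V$. By Lemma~\ref{faithful},
this is the only such family up to isomorphism.
\end{pf}

Buchdahl's theorem \cite{buchdahl2} states, in the present situation, that
every framed vector bundle of rank $r$ on $S$ is the restriction of a framed
$U(r)$-instanton bundle, unique up to isomorphism. Its existence part says
that $N'=N$ as sets.

\begin{corollary}\label{iso}
Restriction $\MR(P,F)\to\cM(S,F)$ is a real-analytic isomorphism. For
$c_\bullet\in H^\bullet(M,\ZZ)$, the subfunctor of $\MR(P,F)$ with Chern
classes $\pi^*c_\bullet$ is represented by the real-analytic space
underlying a smooth separated algebraic space of finite type over $\CC$.
\end{corollary}

\begin{pf}
The first assertion is Theorem~\ref{main} with $N'=N$. Topologically
$M=S/F$, and $F$ has no odd cohomology, so $(\pi|_S)^*$ is injective in
degrees $2$ and $4$. The subfunctor therefore corresponds to the part of $N$
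with Chern classes $(\pi|_S)^*c_\bullet$. This is a separated algebraic
space of finite type, and it is smooth by Lemma~\ref{surface}.
\end{pf}

\noindent{\it Remark.}
Section~1 also gives the smoothness of restriction for non-unitary bundles
proved in \cite{mat}. Let $V_0$ be any framed bundle on $P$ with
$H^1(P,\End V_0(-D))=0$. Then $H^2$ vanishes by Serre duality, and $H^0$
vanishes because $V_0$ is trivial on the fibres near $F$. Let $\bar N$ be
the moduli space for $\bar S$, and glue the two universal families over
$N\times\bar N$. By Proposition~\ref{extend} the result extends to $P$ near
the point $(V_0|_S,V_0|_{\bar S})$. By Lemma~\ref{unique} the extension is a
universal deformation of the framed bundle $V_0$. So the local complex
moduli space of $V_0$ is an open subset of the manifold $N\times\bar N$, and
restriction to $S$ is the first projection.

\end{document}
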